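\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Horn--Schofield recursion and slice rank varieties]{A Horn--Schofield Recursion for Homogeneous Bundles and the Dimension of Slice Rank Varieties}
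\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc E$ be a globally generated, completely reducible homogeneous bundle on a product of cominuscule flag varieties. We give a numerical recursion for the codimension of the set of sections of $\mc E$ that have a zero, possibly subject to Schubert conditions. Schofield's theorem on general representations of quivers and the Horn-type recursion of cominuscule Schubert calculus are special cases. The recursion also decides when a general section with a zero has only one. For tensors of any order we obtain a closed formula for the dimension of every variety of tensors with a zero block of given size. When this variety is proper, its general member has either a unique zero block or a Grassmannian of them. This answers two questions of Fei.
\end{abstract}

\maketitle

\section*{Introduction}

The field $k$ is algebraically closed, and has characteristic $0$ unless we say otherwise. Let $R_1,\dots,R_d$ be vector spaces of dimensions $\alpha_i=\gamma_i+\beta_i$, where $d\geqslant2$, $\gamma_i\geqslant1$ and $\beta_i\geqslant0$. A \emph{zero block} of a tensor $v\in R_1^*\otimes\dots\otimes R_d^*$ is a tuple $S$ of subspaces $S_i\subset R_i$, with $\dim S_i=\gamma_i$, such that $v$ vanishes on $S_1\otimes\dots\otimes S_d$. The tensors with a zero block form an irreducible variety $R_{\gamma,\alpha}$. It is the image of the smooth variety $Z$ of pairs $(S,v)$ under the projection $q$. Let $e(\gamma,\beta)$ be the codimension of $R_{\gamma,\alpha}$, and let $h(\gamma,\beta)$ be the dimension of a general fibre of $q$. Then
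$$h(\gamma,\beta)-e(\gamma,\beta)=\chi(\gamma,\beta):=\sum_i\gamma_i\beta_i-\prod_i\gamma_i .$$

For $d=2$ these are determinantal varieties. For $d=3$ and $\beta_3=0$ they are the quiver determinantal varieties of Kronecker quivers. In general they are the pieces of the varieties of tensors of bounded slice rank. Fei \cite[Section 6]{F} studied their resolutions for $d=3$, and pointed out that two things are missing: an algorithm for $e(\gamma,\beta)$, and a criterion for $q$ to be birational. For quivers, the algorithm is Schofield's recursion \cite{S}, and a sufficient condition for birationality is \cite[Proposition 2.5]{F}.

Both questions make sense for the sections of any homogeneous bundle, and we answer them in the following generality. Let $G$ be a connected reductive group with maximal torus $T$. A cocharacter $\lambda$ of $T$ grades every $G$-module. A \emph{datum} is a tuple $D=(G,\lambda,V;B_1,\dots,B_s)$, $s\geqslant 0$, such that
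\begin{itemize}
\item $\g=\g_{-1}\oplus\g_0\oplus\g_1$,
\item $V$ is a finite-dimensional $G$-module with $V=V_{\geqslant-1}$,
\item each $B_j$ is a Borel subgroup containing $T$.
\end{itemize}
Let $P\supset L$ be the connected subgroups with Lie algebras $\g_{\geqslant0}\supset\g_0$. The datum determines the variety $X=G/P$, the bundle $\mc E=G\times^P(V/V_{\geqslant0})$, which is generated by $V$, and the Schubert cells $\Omega_j=B_jP/P$. Every globally generated, completely reducible homogeneous bundle on a product of cominuscule varieties arises in this way. Define $e(D)$ to be the codimension in $V\times G^s$ of the set of $(v,g_1,\dots,g_s)$ such that $v$ has a zero in $\bigcap_j g_j\Omega_j$. By Kleiman's theorem \cite{Kl},
$$e(D)=0\quad\Longleftrightarrow\quad \ctop(\mc E)\cdot[\overline\Omega_1]\cdots[\overline\Omega_s]\neq0 .$$

Let $\Gamma$ be a set of pairwise orthogonal long roots of $\g_{-1}$, possibly empty, and put $\mu=\sum_{\theta\in\Gamma}\theta^\vee$. We write $U_{j,m}$ for the part of a $G$-module $U$ of $\lambda$-weight $j$ and $\mu$-weight $m$. Let $\pi=(\pi_1,\dots,\pi_s)$ be a tuple in the Weyl group of $L$, and put $B_j'=\pi_jB_j\pi_j^{-1}$. We will see that
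$$D'=(L,\mu,V_0;B_1'\cap L,\dots,B_s'\cap L)$$
is again a datum. We call $(\Gamma,\pi)$ \emph{admissible} if $e(D')=0$, and we set
$$\eps(\Gamma,\pi)=\dim V_{-1,0}-\dim\g_{-1,0}+\sum_j\dim\g_{-1,0}/(\g_{-1,0}\cap\mf b_j').$$

\begin{theorem}\label{T:rec}
For every datum, $e(D)=\max\{\eps(\Gamma,\pi)\mid(\Gamma,\pi)\text{ is admissible}\}$. In particular, $\ctop(\mc E)\prod_j[\overline\Omega_j]\neq0$ if and only if $\eps(\Gamma,\pi)\leqslant0$ for all admissible pairs.
\end{theorem}

This recursion only counts roots and weights. It terminates: either $X$ is a point and $e(D)=\dim V_{-1}$, or $\dim L<\dim G$. The same numbers decide birationality.

\begin{theorem}\label{T:bir}
Let $s=0$. The projection $q:G\times^PV_{\geqslant0}\to V$ is birational onto its image if and only if $\eps(\Gamma)<\eps(\emptyset)$ for every nonempty admissible $\Gamma$.
\end{theorem}

For tensors we can dispense with the recursion. Given indices $i\neq j$, put $m=\prod_{l\neq i,j}\gamma_l$, and define
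$$z_0=0,\quad z_1=1,\quad z_{n+1}=mz_n-z_{n-1},\qquad p_n=(z_n,z_{n+1}).$$
The ordered pair $(i,j)$ is \emph{critical} if there are $n\geqslant1$ (with $n=1$ if $m=1$) and positive integers $a,a',b,b'$ such that
\begin{equation}\label{eq:crit}
(\gamma_i,\beta_j)=a\,p_n+a'p_{n+1},\qquad(\beta_i,\gamma_j)=b\,p_n+b'p_{n-1}.
\end{equation}
These integers are then unique, and we put $\delta_{ij}=ab$. For other pairs we put $\delta_{ij}=0$.

\begin{theorem}\label{T:tensor}
Let $k$ have any characteristic.
\begin{enumerate}
\item $h(\gamma,\beta)=\max\{\chi(\gamma,\beta),\ \max_{i\neq j}\delta_{ij}\}$, and $e(\gamma,\beta)=h(\gamma,\beta)-\chi(\gamma,\beta)$.
\item Suppose $e(\gamma,\beta)>0$. If no pair is critical, then $q$ is birational. Otherwise a general fibre of $q$ is the Grassmannian $\Gr(a,a+b)$ attached to a critical pair.
\end{enumerate}
\end{theorem}

The $p_n$ are the dimension vectors of the preprojective representations of the $m$-arrow Kronecker quiver. So for tensors of every order, all exceptions to the expected dimension come from these representations. When $e(\gamma,\beta)=0$, birationality is decided by Theorem \ref{T:bir}, but we do not give a closed formula.

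Several cases of Theorem \ref{T:rec} were known. For quivers with $s=0$ it is Schofield's theorem. For $V=0$ it is a form of the recursion of Purbhoo and Sottile \cite{PS}, which followed Belkale's geometric proof of Horn's conjecture \cite{Be}. Baldoni, Vergne and Walter \cite{BVW} found a recursion for quivers with Schubert conditions. Beyond these, the existence of zeros has been settled for particular families: complete intersections \cite{DM}, symmetric and skew forms \cite{T1}, a single Schur module \cite{An}, and alternating maps or multilinear maps with subspaces of one common dimension \cite{CXY}. Tevelev's sufficient condition \cite[Proposition 4.15]{T2} consists of the inequalities $\eps\leqslant0$ for all $\Gamma$, admissible or not. For Kronecker quivers, Reineke \cite{Re} gave a non-recursive criterion when the total dimension vector is an imaginary root.

Our proof of Theorem \ref{T:rec} studies a general element in the kernel of a tangent map and the tangent space to its orbit. This idea comes from \cite{S,Be,PS}. There are two new points. An $\mf{sl}_2$-argument handles an arbitrary module $V$. Also, the type of the problem is allowed to change: one tensor leads to a system of $d$ tensors on $2d$ spaces, and the class of all data is closed under this step. The proof of Theorem \ref{T:bir} uses a double incidence variety, as in \cite[Section 2]{F}. The proof of Theorem \ref{T:tensor} is independent of the other two. It stratifies the cokernel of the tangent map by supports, in the spirit of \cite{HL,DM}, and obtains uniqueness from conormal spaces, as is done for tensor rank in \cite{CO}.

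\section{Review of Cominuscule Gradings}\label{S:review}

Fix $G$ and $\lambda$ as above, and let $o\in X$ be the base point. In a simply laced factor all roots count as long. Orthogonal long roots are strongly orthogonal, so the copies of $\SL_2$ belonging to the roots in $\Gamma$ commute. Their diagonal is a homomorphism $\SL_2\to G$ with cocharacter $\mu$. Its raising operator $f_\Gamma\in\g_{-1}$ is a sum of root vectors, one for each root in $\Gamma$. The raising operator has bidegree $(-1,2)$, and the lowering operator has bidegree $(1,-2)$. Let $n_\Gamma\in G$ be the image of the standard Weyl element of $\SL_2$.

\begin{theorem}[{\cite[Section 2]{RRS}}]\label{T:RRS}
Every $L$-orbit in $\g_{-1}$ contains some $f_\Gamma$. In particular, there are finitely many orbits.
\end{theorem}

It follows that every $P$-orbit in $X$ contains some $n_\Gamma o$. Indeed, the closure of the orbit contains $o$ by Borel's fixed point theorem, so the orbit meets the open cell $\exp(\g_{-1})o$. Moreover $\exp(f_\Gamma)\in Pn_\Gamma P$, by the Bruhat decomposition of $\SL_2$.

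We will apply the next lemma to both $U=V$ and $U=\g$.

\begin{lemma}\label{L:sl2}
Let $U$ be a $G$-module with $U=U_{\geqslant-1}$. Put $f=f_\Gamma$ and $n=n_\Gamma$.
\begin{enumerate}
\item The $\mu$-weights of $U_0$ are at least $-1$, and those of $U_{-1}$ are at least $0$.
\item $fU_0=U_{-1,\geqslant1}$, and the kernel of $f$ on $U_0$ lies in $U_{0,\geqslant0}$.
\item $nU_{\geqslant0}=\bigoplus_{j+m\geqslant0}U_{j,m}$. Hence $U_{\geqslant0}\cap nU_{\geqslant0}$ has codimension $\dim U_{-1,\geqslant1}$ in $U_{\geqslant0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geqslant1$, the operator $f^m$ is injective on the $\mu$-weight space $-m$, and $f$ maps the $\mu$-weight space $m-2$ onto the $\mu$-weight space $m$. Since $fU_{-1}=0$ and $f^2U_0=0$, we get (1), and then (2).

The eigenspaces of $2\lambda+\mu$ are $\SL_2$-stable, and $n$ changes the sign of the $\mu$-weight. So $nU_{j,m}=U_{j+m,-m}$, which gives the first part of (3). The intersection therefore has codimension $\dim U_{-1,\geqslant1}$ in $nU_{\geqslant0}$, and $\dim nU_{\geqslant0}=\dim U_{\geqslant0}$.
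\end{proof}

The roots of $L$ come in opposite pairs, so by (1) the $\mu$-weights of $\g_0$ lie in $\{-1,0,1\}$. The $\mu$-weights of $V_0$ are at least $-1$. Thus $D'$ is a datum, as claimed.

We also justify the claim that all completely reducible, globally generated homogeneous bundles come from data. Take $V=H^0(X,\mc E)$. By the Borel--Weil theorem, the fibre of each irreducible summand of $\mc E$ is the lowest graded piece of its module of sections. Shift the gradings so that these pieces have degree $-1$, and enlarge $G$ by a central torus so that the grading comes from a cocharacter.

\section{Some Varieties of Sections}\label{S:tangent}

For a datum $D$, consider the smooth irreducible variety
$$Z=G\times^P\Big(V_{\geqslant0}\times\prod_jPB_j/B_j\Big)$$
and the natural map $q:Z\to V\times\prod_jG/B_j$. The fibre over $(v,g_1B_1,\dots,g_sB_s)$ is the set of zeros of $v$ in $\bigcap_jg_j\Omega_j$. So $e(D)$ is the codimension of the image of $q$.

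The tangent map of $q$ is governed by the smooth irreducible $L$-variety
$$Y=V_0\times\prod_jL/(B_j\cap L).$$
For a point $y=(v,l_1,\dots,l_s)$ of $Y$, put $\mf t_j=l_j(\g_{-1}\cap\mf b_j)$, and define
$$\phi_y:\g_{-1}\longrightarrow N_y:=V_{-1}\oplus\bigoplus_j\g_{-1}/\mf t_j,\qquad f\longmapsto(fv,\,f+\mf t_1,\dots,f+\mf t_s).$$
This family of linear maps is $L$-equivariant. By corank we mean the dimension of the cokernel.

\begin{lemma}\label{L:tangent}
$e(D)$ is the corank of $\phi_y$ for general $y\in Y$.
\end{lemma}

\begin{proof}
By generic smoothness, $e(D)$ is the corank of $dq$ at a general point $(v,p_1B_1,\dots,p_sB_s)$ of the fibre of $Z$ over $o$. The image of $dq$ is the sum of the tangent space to this fibre and the tangent space to the $G$-orbit. The normal space to the fibre in $V\times\prod_jG/B_j$ is
$$V/V_{\geqslant0}\oplus\bigoplus_j\g/(\mf p+p_j\mf b_j).$$
The unipotent radical of $P$ acts trivially on $\g/\mf p=\g_{-1}$. So this normal space is $N_y$, where $y$ consists of the degree $0$ part of $v$ and the Levi parts of the $p_j$. The map from $\g/\mf p$ to $N_y$ given by the action is $\phi_y$.
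\end{proof}

Now fix $(\Gamma,\pi)$. Let $P_\mu\subset L$ be the parabolic subgroup with Lie algebra $\g_{0,\geqslant0}$, and put
$$Y_{\Gamma,\pi}=V_{0,\geqslant0}\times\prod_jP_\mu\pi_j(B_j\cap L)/(B_j\cap L)\subset Y.$$
Right multiplication by $\pi_j$ identifies $L/(B_j'\cap L)$ with $L/(B_j\cap L)$. Under this identification, $L\cdot Y_{\Gamma,\pi}$ is the image of the map $q$ of the datum $D'$. Therefore
\begin{equation}\label{eq:adm}
(\Gamma,\pi)\text{ is admissible}\quad\Longleftrightarrow\quad L\cdot Y_{\Gamma,\pi}\text{ is dense in }Y.
\end{equation}
Define
$$\mf a=\g_{-1,\geqslant1},\qquad\mf c_y=V_{-1,\geqslant1}\oplus\bigoplus_j(\mf a+\mf t_j)/\mf t_j\subset N_y .$$

\begin{lemma}\label{L:compress}
For $y\in Y_{\Gamma,\pi}$ we have $\phi_y(\mf a)\subset\mf c_y$ and
$$\dim N_y/\mf c_y-\dim\g_{-1}/\mf a=\eps(\Gamma,\pi).$$
In particular, the corank of $\phi_y$ is at least $\eps(\Gamma,\pi)$.
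\end{lemma}

\begin{proof}
The inclusion holds because $v\in V_{0,\geqslant0}$. By Lemma \ref{L:sl2}(1), we have $\g_{-1}/\mf a\cong\g_{-1,0}$ and $V_{-1}/V_{-1,\geqslant1}\cong V_{-1,0}$. The subspace $\mf a$ is $P_\mu$-stable, and $\mf t_j$ is a $P_\mu$-translate of the $T$-stable subspace $\g_{-1}\cap\mf b_j'$. So $\g_{-1}/(\mf a+\mf t_j)$ has the same dimension as $\g_{-1,0}/(\g_{-1,0}\cap\mf b_j')$. This proves the equality. Finally, the cokernel of $\phi_y$ maps onto the cokernel of $\g_{-1}/\mf a\to N_y/\mf c_y$.
\end{proof}

\section{The Recursion}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:rec}]
If $(\Gamma,\pi)$ is admissible, then $e(D)\geqslant\eps(\Gamma,\pi)$ by \eqref{eq:adm} and Lemmas \ref{L:tangent} and \ref{L:compress}. We must find an admissible pair for which equality holds.

Let $Y^\circ\subset Y$ be the open set where $\phi_y$ has maximal rank. The kernels form an $L$-equivariant vector bundle $\mc H$ over $Y^\circ$, and there is an equivariant map $\mc H\to\g_{-1}$. Since $\mc H$ is irreducible, Theorem \ref{T:RRS} gives an orbit $\mc O=L\cdot f_\Gamma$ whose preimage is open and dense in $\mc H$. Put $f=f_\Gamma$. A general point of $Y$ is then $L$-conjugate to a point $y=(v,l_1,\dots,l_s)\in Y^\circ$ with $f\in\ker\phi_y$. Fix any such $y$.

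Since $fv=0$, Lemma \ref{L:sl2}(2) gives $v\in V_{0,\geqslant0}$. By the Bruhat decomposition of $L$, the point $y$ lies in $Y_{\Gamma,\pi}$ for some $\pi$. We claim that
\begin{equation}\label{eq:claim}
\ker\phi_y\subset\mf a\qquad\text{and}\qquad\phi_y(\mf a)=\mf c_y .
\end{equation}

By Lemma \ref{L:sl2}(2), the tangent space to $\mc O$ at $f$ is $[\g_0,f]=\mf a$. The linear space $\ker\phi_y$ contains $f$ and lies in $\overline{\mc O}$. So it lies in this tangent space, which is the first assertion.

For the second, choose any $\dot v\in V_0$ and $x_1,\dots,x_s\in\g_0$. Take a smooth curve in $Y^\circ$ through $y$ along which $v$ moves in the direction $\dot v$, and $l_j$ moves in the direction $x_j$. Extend $f$ to a local section of $\mc H$ along this curve. Near $y$ the section takes values in $\mc O$, so its derivative $\dot f$ at $y$ lies in $\mf a$. Differentiating the relations $fv=0$ and $f\in\mf t_j$ gives
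$$\phi_y(\dot f)=\big(-f\dot v,\ [x_1,f]+\mf t_1,\ \dots,\ [x_s,f]+\mf t_s\big).$$
We have $fV_0=V_{-1,\geqslant1}$ and $[\g_0,f]=\mf a$, so the right side runs through all of $\mf c_y$. Together with Lemma \ref{L:compress}, this proves \eqref{eq:claim}.

By \eqref{eq:claim}, the induced map $\g_{-1}/\mf a\to N_y/\mf c_y$ is injective and has the same cokernel as $\phi_y$. Hence $e(D)=\eps(\Gamma,\pi)$.

We have shown that a general point of $Y$ lies in $L\cdot Y_{\Gamma,\pi}$ for one of the finitely many $\pi$ with $\eps(\Gamma,\pi)=e(D)$. One of these sets is dense, and the corresponding pair is admissible by \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bir}]
Here $Z$ is the variety of pairs $(x,v)$ with $v(x)=0$. Let $Z_\Gamma$ be the variety of triples $(x,x',v)$ such that $(x,x')\in G\cdot(o,n_\Gamma o)$ and $v(x)=v(x')=0$. It is a vector bundle over this orbit with fibre $V_{\geqslant0}\cap n_\Gamma V_{\geqslant0}$, so it is irreducible. Lemma \ref{L:sl2}(3), applied to $\g$ and to $V$, gives
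\begin{equation}\label{eq:dimZ}
\dim Z_\Gamma-\dim Z=\dim\g_{-1,\geqslant1}-\dim V_{-1,\geqslant1}=\eps(\Gamma)-\eps(\emptyset).
\end{equation}
It also shows that $n_\Gamma o\neq o$ when $\Gamma\neq\emptyset$, because then $0\neq f_\Gamma\in\g_{-1,2}$.

Suppose that $q$ is not birational. Then a general fibre has more than one point. By the description of the $P$-orbits in Section \ref{S:review}, the map $Z_\Gamma\to Z$, $(x,x',v)\mapsto(x,v)$, is dominant for some $\Gamma\neq\emptyset$. By \eqref{eq:dimZ} we get $\eps(\Gamma)\geqslant\eps(\emptyset)$. Dominance also means that $P\cdot(V_{\geqslant0}\cap n_\Gamma V_{\geqslant0})$ is dense in $V_{\geqslant0}$. Projecting to $V_0$, we find that $L\cdot V_{0,\geqslant0}$ is dense in $V_0$. So $\Gamma$ is admissible.

Conversely, let $\Gamma\neq\emptyset$ be admissible with $\eps(\Gamma)\geqslant\eps(\emptyset)$. We may assume that $q$ is generically finite. Then $\phi_v$ is injective for general $v\in V_0$, and hence, by admissibility, for some $v\in V_{0,\geqslant0}$. For this $v$, the point $o$ is an isolated zero. By Lemma \ref{L:sl2}(3), the section $v$ also vanishes at $n_\Gamma o$. Thus $(o,n_\Gamma o,v)$ is an isolated point in its fibre under the other projection $Z_\Gamma\to Z$, $(x,x',v)\mapsto(x',v)$. So this projection is generically finite, and it is dominant by \eqref{eq:dimZ}. A general fibre of $q$ therefore has at least two points.
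\end{proof}

We make the recursion explicit for a product of Grassmannians with $s=0$. Write $R_i=S_i\oplus Q_i$, and let $\lambda$ have weight $1$ on $S_i$ and weight $0$ on $Q_i$. Then $\g_{-1}=\bigoplus_i\Hom(S_i,Q_i)$. Up to conjugacy, $\Gamma$ is given by the ranks $t_i\leqslant\min(\gamma_i,\beta_i)$ of the components of $f_\Gamma$. The group $P_\mu$ is the stabilizer of their kernels $K_i\subset S_i$ and images $I_i\subset Q_i$. Finally, $\g_{-1,0}\cong\bigoplus_i\Hom(K_i,Q_i/I_i)$.

\begin{example}
Let $V=\Rep_\alpha(Q)$ for a quiver $Q$, so that $V_0=\Rep_\gamma(Q)\oplus\Rep_\beta(Q)$. Write $\gamma'\hookrightarrow\gamma$ if every $\gamma$-dimensional representation has a $\gamma'$-dimensional subrepresentation. Then $t$ is admissible exactly when $\gamma-t\hookrightarrow\gamma$ and $t\hookrightarrow\beta$. In terms of the Euler form, $\eps(t)=-\langle\gamma-t,\beta-t\rangle$. So Theorem \ref{T:rec} is Schofield's formula. Theorem \ref{T:bir} says that the desingularization of the quiver determinantal variety is birational if and only if
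$$\langle\gamma-t,\beta-t\rangle>\langle\gamma,\beta\rangle\quad\text{whenever }t\neq0,\ \gamma-t\hookrightarrow\gamma\text{ and }t\hookrightarrow\beta .$$
\end{example}

Next let $F$ be a polynomial functor of $d$ vector spaces, with $F(0)=0$. Let $e_F(\gamma,\beta)$ be the codimension of the set of $v\in F(R)^*$ that vanish on $F(S)$ for some $S$ of dimension $\gamma$. Let $F'(S,Q)$ be the part of $F(S\oplus Q)$ that is linear in $Q$; it is a polynomial functor of $2d$ vector spaces. Shift the grading on each homogeneous component of $V=F(R)^*$ so that $V_{-1}=F(S)^*$. Then
$$V_0=F'(S,Q)^*,\qquad V_{0,-1}=F'(K,I)^*,\qquad V_{-1,0}=F(K)^* .$$
Theorem \ref{T:rec} takes the following form.

\begin{corollary}\label{C:functor}
$e_F(\gamma,\beta)$ is the maximum of
$$\dim F(k^{\gamma-t})-\sum_i(\gamma_i-t_i)(\beta_i-t_i)$$
over all $t$ with $0\leqslant t_i\leqslant\min(\gamma_i,\beta_i)$ and $e_{F'}\big((\gamma-t,t),(t,\beta-t)\big)=0$.
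\end{corollary}

\begin{example}
Take $F=\bigwedge^3$, $\gamma=5$ and $\beta=2$. For $t=0,1,2$ the expression above equals $0,0,1$. The value $t=2$ is admissible if two general skew forms in five variables have a common isotropic $3$-space. One more step of the recursion confirms this, since all three values of $\eps$ are then $0$. So $e_F(5,2)=1$. This recovers the exceptional case $\bigwedge^3k^7$ of \cite{T1}.
\end{example}

\section{The Case of Tensors}\label{S:tensor}

In this section $k$ has any characteristic. We abbreviate $e(\gamma,\beta)$, $h(\gamma,\beta)$ and $\chi(\gamma,\beta)$ to $e$, $h$ and $\chi$.

Fix $S$, and put $Q_i=R_i/S_i$ and $\widehat S_i=\bigotimes_{j\neq i}S_j$. A tensor with zero block $S$ induces an element $v=(v_i)$ of $V_0=\bigoplus_i\Hom(Q_i,\widehat S_i^*)$, and every element of $V_0$ arises in this way. The kernel and cokernel of $dq$ are those of
$$\phi_v:\bigoplus_i\Hom(S_i,Q_i)\longrightarrow\Big(\bigotimes_iS_i\Big)^*,\qquad(f_i)\longmapsto\sum_iv_i\circ f_i .$$
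Let $h_0$ and $e_0$ be the dimensions of the kernel and cokernel for general $v$. Then $h\leqslant h_0$ and $h_0-e_0=\chi$. The dual of the cokernel is
$$C_v=\Big\{\xi\in\bigotimes_iS_i\ \Big|\ v_i(Q_i)\text{ annihilates the image of }\xi:S_i^*\to\widehat S_i\text{ for all }i\Big\}.$$

Each pair of indices gives representations of a Kronecker quiver. Take the pair $(1,2)$, put $m=\prod_{l\geqslant3}\gamma_l$, and choose a basis of $\bigotimes_{l\geqslant3}S_l$. The tensor then gives $m$ maps $R_1\to R_2^*$, that is, a representation $M$ of the $m$-arrow Kronecker quiver. The zero blocks with the given $S_3,\dots,S_d$ correspond to the subrepresentations of $M$ of dimension $(\gamma_1,\beta_2)$. The block $S$ itself corresponds to
$$M'=(S_1,Q_2^*),\qquad\text{with quotient}\quad M''=(Q_1,S_2^*).$$
These two representations are given by $v_2$ and $v_1$, so they are general when $v$ is. The restriction of $\phi_v$ to its first two summands has kernel $\Hom(M',M'')$ and cokernel $\Ext^1(M',M'')$.

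We recall the standard facts on preprojective representations \cite[Chapter VIII]{ARS}. The indecomposable ones are $P_0,P_1,\dots$ (only $P_0,P_1,P_2$ if $m=1$). The representation $P_n$ has dimension vector $p_n$ and endomorphism ring $k$, and
\begin{equation}\label{eq:homext}
\Hom(P_i,P_j)=0\ \text{ for }j<i,\qquad\Ext^1(P_i,P_j)=0\ \text{ for }j\geqslant i-1 .
\end{equation}
So $P_n^a\oplus P_{n+1}^{a'}$ has no self-extensions, and its orbit is dense. For $m=1$, every dimension vector belongs to such a representation. For $m\geqslant2$, let $\omega\geqslant1$ satisfy $\omega+\omega^{-1}=m$. The slopes $z_{n+1}/z_n$ decrease to $\omega$, and consecutive $p_n$ form a basis of $\mathbb Z^2$. So every dimension vector $(x,y)$ with $y>\omega x$ belongs to such a representation.

\begin{lemma}\label{L:critical}
If $(1,2)$ is critical, then the fibre of $q$ through a general point of $Z$ contains a copy of $\Gr(a,a+b)$. Hence $h\geqslant\delta_{12}$.
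\end{lemma}

\begin{proof}
At a general point, $M'\cong P_n^a\oplus P_{n+1}^{a'}$ and $M''\cong P_{n-1}^{b'}\oplus P_n^b$. By \eqref{eq:homext} we have $\Ext^1(M'',M')=0$, so
$$M\cong P_{n-1}^{b'}\oplus(P_n\otimes k^{a+b})\oplus P_{n+1}^{a'} .$$
Each $a$-dimensional subspace $W\subset k^{a+b}$ gives a subrepresentation $(P_n\otimes W)\oplus P_{n+1}^{a'}$ of dimension $(\gamma_1,\beta_2)$.
\end{proof}

We turn to the upper bound, and assume that $e_0>0$. The spaces $C_v$ form a vector bundle $\mc C$ over an open subset of $V_0$. The \emph{support} of a tensor $\xi$ is the smallest tuple of subspaces $A_i\subset S_i$ with $\xi\in\bigotimes_iA_i$. Let $r_i\geqslant1$ be the dimension of $A_i$ at a general point $(v,\xi)$ of $\mc C$. Put
$$t_i=\gamma_i-r_i,\qquad\rho_I=\prod_{j\notin I}r_j,\qquad w_i=\beta_i+r_i-\rho_i,\qquad w_i^+=\max(w_i,0).$$
Here $I\subset\{1,\dots,d\}$, and we write $\rho_i$ and $\rho_{ij}$ for $\rho_{\{i\}}$ and $\rho_{\{i,j\}}$. The image of $\xi:S_i^*\to\widehat S_i$ has dimension $r_i$ and lies in $\bigotimes_{j\neq i}A_j$. So $r_i\leqslant\rho_i$.

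\begin{lemma}\label{L:support}
We have
\begin{gather}
e_0=\prod_ir_i+\sum_ir_i(t_i-\beta_i),\label{eq:e0}\\
h_0=\sum_it_iw_i-\sum_{|I|\geqslant2}\rho_I\prod_{i\in I}t_i,\label{eq:h0}\\
r_iw_i^+\leqslant\sum_{j\neq i}r_jt_j\ \text{ for each }i,\qquad\sum_ir_iw_i^+\leqslant\sum_jr_jt_j .\label{eq:flow}
\end{gather}
Moreover, if $v$ is general and $f\in\ker\phi_v$, then $f_i=0$ whenever $t_i=0$.
\end{lemma}

\begin{proof}
The tensors whose support has dimension $r$ form an irreducible variety of dimension $\prod_ir_i+\sum_ir_it_i$. For each of them, the condition $\xi\in C_v$ imposes $\sum_ir_i\beta_i$ independent linear conditions on $v$. The resulting irreducible variety of pairs $(v,\xi)$ has a nonempty open subset in common with $\mc C$, whose dimension is $\dim V_0+e_0$. This gives \eqref{eq:e0}. Adding $\chi$ and expanding $\prod_i(r_i+t_i)$ gives \eqref{eq:h0}.

For general $v$ there are subspaces $A_j$ of dimension $r_j$ such that, for every $i$, the composite
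$$Q_i\xrightarrow{\ v_i\ }\widehat S_i^*\longrightarrow\Big(\bigotimes_{j\neq i}A_j\Big)^*$$
has rank at most $\rho_i-r_i$. For fixed $A$, this is a condition of codimension $r_iw_i^+$ on $v_i$, and it does not involve $A_i$. Since $A_j$ varies in a Grassmannian of dimension $r_jt_j$, we get \eqref{eq:flow}.

For the last statement, take any $\dot v\in V_0$. Extend $f$ to a local section of the bundle of kernels along the line through $v$ in the direction $\dot v$. Differentiating shows that $\phi_{\dot v}(f)$ lies in the image of $\phi_v$, so it annihilates every $\xi\in C_v$. As $\dot v_i$ is arbitrary, $f_i$ applied to the $i$th factor of $\xi$ is zero. So $f_i$ vanishes on $A_i$, and $A_i=S_i$ when $t_i=0$.
\end{proof}

The next proposition is the reason that only Kronecker quivers occur.

\begin{proposition}\label{P:two}
Assume $e_0>0$. Then at most two of the $t_i$ are nonzero.
\begin{enumerate}
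\item If at most one is nonzero, then $h_0=0$.
\item If two are nonzero, then they can be numbered $t_1,t_2$ so that the general $M'$ and $M''$ are each of the form $P_n^x\oplus P_{n+1}^y$. If in addition $h_0>0$, then $(1,2)$ is critical and $h_0=\delta_{12}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Number the indices so that the ratios $\tau_i=t_i/r_i$ are weakly decreasing. By \eqref{eq:flow},
\begin{align*}
\sum_it_iw_i&\leqslant(\tau_1-\tau_2)\,r_1w_1^++\tau_2\sum_ir_iw_i^+
\leqslant\tau_1\sum_{j\geqslant2}r_jt_j+\tau_2r_1t_1\\
&=t_1t_2\Big(\frac{r_2}{r_1}+\frac{r_1}{r_2}\Big)+\sum_{j\geqslant3}t_1t_j\frac{r_j}{r_1}.
\end{align*}
For $i\neq j$ we have $r_j\leqslant\rho_j=r_i\rho_{ij}$. Also, one of $r_2/r_1$ and $r_1/r_2$ is at most $1$. Therefore
$$\sum_it_iw_i\leqslant t_1t_2(\rho_{12}+1)+\sum_{j\geqslant3}t_1t_j\rho_{1j}.$$
If $t_3>0$, then $t_1,t_2>0$, and \eqref{eq:h0} gives
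$$h_0\leqslant t_1t_2-t_2t_3\rho_{23}-t_1t_2t_3\rho_{\{1,2,3\}}<0,$$
which is absurd. If $t_2=0$, the same estimate gives $h_0=0$. This proves the first assertion and (1).

Now suppose that exactly $t_1$ and $t_2$ are nonzero, so that $\rho_{12}=m$. Renumber them so that $\sigma=r_1/r_2\geqslant1$. For $m=1$ the first claim in (2) is automatic, so let $m\geqslant2$. By \eqref{eq:flow} and \eqref{eq:h0},
$$\frac{w_1}{t_2}\leqslant\sigma^{-1},\qquad\frac{w_2}{t_1}\leqslant\sigma,\qquad\frac{w_1}{t_2}+\frac{w_2}{t_1}\geqslant m .$$
Hence $\sigma\geqslant\omega$. We rewrite \eqref{eq:e0} as
$$e_0=(r_1^2+r_2^2-mr_1r_2)+(r_2t_2-r_1w_1)+(r_1t_1-r_2w_2)-\sum_{l\geqslant3}\gamma_l\beta_l .$$
If $\sigma=\omega$, then the three inequalities are equalities and the three brackets vanish. This contradicts $e_0>0$, so $\sigma>\omega$. It follows that
\begin{align*}
\beta_1&=w_1+(m-\sigma)r_2\leqslant\sigma^{-1}t_2+(m-\sigma)r_2<\omega^{-1}\gamma_2,\\
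\beta_2&=w_2+(m-\sigma^{-1})r_1\geqslant(m-\sigma^{-1})\gamma_1>\omega\gamma_1 .
\end{align*}
So the general $M'$ and $M''$ have the stated form.

Let $m\geqslant1$ again, and assume $h_0>0$. By the last part of Lemma \ref{L:support}, we have $\Hom(M',M'')=\ker\phi_v\neq0$. Also $\Ext^1(M',M'')\neq0$, because it maps onto the cokernel of $\phi_v$. By \eqref{eq:homext}, there are summands $P_i,P_{i'}$ of $M'$ and $P_j,P_{j'}$ of $M''$ with $j\geqslant i$ and $j'\leqslant i'-2$. The indices within each of $M'$ and $M''$ differ by at most one, so
$$j\leqslant j'+1\leqslant i'-1\leqslant i\leqslant j .$$
Thus $i=j=n$, $i'=n+1$ and $j'=n-1$ for some $n\geqslant1$. This is \eqref{eq:crit}, and $h_0=\dim\Hom(P_n^a,P_n^b)=\delta_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tensor}]
Let $h_1=\max\{\chi,\max_{i\neq j}\delta_{ij}\}$. We have $h\geqslant\chi$ and $h\geqslant0$, so Lemma \ref{L:critical} gives $h\geqslant h_1$. If $e_0=0$, then $h_0=\chi$. If $e_0>0$, then $h_0$ is one of the $\delta_{ij}$ or is zero, by Proposition \ref{P:two}. In both cases $h\leqslant h_0\leqslant h_1$. This proves (1). It also shows that $e=e_0$, so $q$ is separable.

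Assume $e>0$. Then $h>\chi$, so $h=0$ exactly when no pair is critical. Choose a dense open set $Z^\circ\subset Z$ on which $\phi_v$ has maximal rank and $C_v$ contains a tensor whose support has dimension $r$. In case (2) of Proposition \ref{P:two}, require also that $M'$ lies in the dense orbit. Let $\Phi$ be the fibre of $q$ over a general point of $R_{\gamma,\alpha}$. This point is smooth, and $\Phi^\circ=\Phi\cap Z^\circ$ is dense in $\Phi$.

At each $S\in\Phi^\circ$, the image of $dq$ has codimension $e$, so it is the tangent space to $R_{\gamma,\alpha}$. Its annihilator is the subspace $C_v\subset\bigotimes_iS_i\subset\bigotimes_iR_i$. This subspace is therefore independent of $S\in\Phi^\circ$. If $t_i=0$, then $S_i$ is recovered from it as the sum of the $i$th supports of its elements. So $S_i$ is constant on $\Phi^\circ$, and hence on $\Phi$.

Suppose that $t_i=0$ for all $i\neq1$. Then $\Phi$ consists of the $\gamma_1$-dimensional subspaces of a fixed subspace of $R_1$. It is a Grassmannian of dimension $h=0$, so it is a point.

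Suppose that $t_1,t_2\neq0$. Then $\Phi$ consists of the subrepresentations of dimension $(\gamma_1,\beta_2)$ of a fixed $M$. Those in $\Phi^\circ$ are all isomorphic to one of them, say $M'$. If $h=0$, then $\Hom(M',M/M')=0$. So every subrepresentation isomorphic to $M'$ equals $M'$, and $\Phi$ is a point. If $h>0$, then $(1,2)$ is critical and $h=ab$. The subrepresentations isomorphic to $M'$ form an irreducible family, being the images of the injective elements of $\Hom(M',M)$. So $\Phi$ is irreducible of dimension $ab$. By Lemma \ref{L:critical} it equals $\Gr(a,a+b)$.

Finally, when $\Phi$ is a point, the separable map $q$ is birational.
\end{proof}

\section{Applications}

\subsection{Slice rank and tensor space decompositions}

A tensor lies in $R_{\gamma,\alpha}$ exactly when it can be written as
$$\sum_{i=1}^d\sum_{c=1}^{\beta_i}\ell_{i,c}\otimes u_{i,c},\qquad\ell_{i,c}\in R_i^*,\quad u_{i,c}\in\bigotimes_{j\neq i}R_j^* .$$
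So for $r<\min_i\alpha_i$, the tensors of slice rank at most $r$ form the union of the $R_{\gamma,\alpha}$ with $\sum_i\beta_i=r$ \cite{ST}. Theorem \ref{T:tensor} gives the dimension of each piece. It also says when a general tensor in a proper piece determines the spans of the $\ell_{i,c}$. For uniqueness results of a different kind, see \cite{Ka}.

\begin{corollary}\label{C:balanced}
Suppose that any two $\alpha_i$ differ by at most one, and that at least three $\gamma_i$ exceed one. Then
$$e(\gamma,\beta)=\max\Big\{0,\ \prod_i\gamma_i-\sum_i\gamma_i\beta_i\Big\}.$$
If this number is positive, then a general tensor in $R_{\gamma,\alpha}$ has exactly one zero block.
\end{corollary}

\begin{proof}
Here $m\geqslant2$ for every pair, so $z_{n+1}>z_n$ for all $n$. A critical pair would have $\beta_j>\gamma_i$ and $\gamma_j>\beta_i$, and hence $\alpha_j\geqslant\alpha_i+2$.
\end{proof}

\begin{example}
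Take $\alpha=(8,14,3)$ and $\gamma=(7,3,2)$. Then $\chi=0$, so a dimension count predicts that a general tensor has a zero block. But for the pair $(1,2)$ we have $m=2$, $(7,11)=p_1+3p_2$ and $(1,3)=p_1+p_0$. No other pair is critical. So $R_{\gamma,\alpha}$ is a hypersurface, and its general member has a $\mathbb P^1$ of zero blocks.
\end{example}

In their work on generic subrank, Derksen, Makam and Zuiddam \cite[Section 4]{DMZ} consider when a tensor space is a direct sum of subspaces $W_i\otimes E_i$ with general $W_i$. They construct families of such decompositions. Since the sum of these subspaces is the image of $\phi_v$, the equality $h_0=h$ gives the complete list.

\begin{corollary}
Let $\dim E_i=\gamma_i$, and let $W_i\subset\bigotimes_{j\neq i}E_j$ be a general subspace of dimension $\beta_i$. Then
$$\dim\sum_iW_i\otimes E_i=\sum_i\gamma_i\beta_i-h(\gamma,\beta).$$
In particular, the sum is direct if and only if $\chi(\gamma,\beta)\leqslant0$ and no pair is critical.
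\end{corollary}

Theorem \ref{T:tensor} also determines the best possible expansion of a multilinear map, which extends the problem solved in \cite{Re} for tuples of linear maps. Fix $\gamma_1,\dots,\gamma_{d-1}$ and $\beta_d<\alpha_d$. We ask for a multilinear map $R_1\times\dots\times R_{d-1}\to R_d^*$ under which the image of every product of subspaces of dimensions $\gamma_i$ spans a space of dimension greater than $\beta_d$. Such a map exists if and only if $e(\gamma,\beta)>0$. By the theorem, this holds if and only if $\chi(\gamma,\beta)<\max_{i\neq j}\delta_{ij}$.

\subsection{Hypersurfaces}

In \cite[Example 6.7]{F}, the equations of the hypersurfaces with
$$(\alpha;\gamma)=(3,4,5;\,2,3,2)\qquad\text{and}\qquad(\alpha;\gamma)=(4,4,4;\,2,2,3)$$
are found up to a power, as polynomials of degrees $240$ and $560$. Neither case has a critical pair. So $q$ is birational, and by \cite[Proposition 6.6]{F} these polynomials are the irreducible equations.

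The same example lists six further hypersurfaces for which $q$ is not finite. Each of them has $\gamma_1=1$, and the pair $(2,3)$ is critical with $m=1$. Theorem \ref{T:tensor} shows that the general fibre is $\Gr(\beta_2,\beta_2+\beta_3)$, which is $\mathbb P^1$ or $\mathbb P^2$.

\subsection{Kronecker coefficients}

Here $k$ has characteristic $0$ again. Let $\nu^1,\dots,\nu^d$ be partitions of $N$, where $\nu^i$ has at most $\alpha_i$ parts. The Kronecker coefficient $g(\nu^1,\dots,\nu^d)$ is the multiplicity of $\bigotimes_iS^{\nu^i}R_i$ in $\Sym^N(\bigotimes_iR_i)$. The vanishing conditions for these coefficients in \cite[Corollary 6.2]{F} are stated in terms of $e(\gamma,\beta)$ and $h(\gamma,\beta)$, which Theorem \ref{T:tensor} makes explicit.

Theorem \ref{T:rec} gives further conditions, through the standard argument of \cite{BS}. Fix ordered bases of the $R_i$, and let $B\subset\prod_i\GL(R_i)$ be the upper triangular subgroup. Let $J_i\subset\{1,\dots,\alpha_i\}$ have size $\gamma_i$. Let $\Omega_J$ be the $B$-orbit of the corresponding tuple of coordinate subspaces, and let $\mc S_i$ be the universal subbundles.

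\begin{corollary}
Suppose that $\ctop(\mc S_1^*\boxtimes\dots\boxtimes\mc S_d^*)\cdot[\overline\Omega_J]\neq0$, a condition decided by Theorem \ref{T:rec}. Then $g(\nu^1,\dots,\nu^d)=0$ whenever $\sum_i\sum_{c\notin J_i}\nu^i_c<N$.
\end{corollary}

\begin{proof}
Let $\Theta$ be a highest weight vector of weight $(\nu^1,\dots,\nu^d)$, viewed as a polynomial on $\bigotimes_iR_i^*$. A general tensor $v$ has $\Theta(v)\neq0$ and has a zero block in $\Omega_J$. Acting by $B$, we may assume that this block is the coordinate one. Some monomial of $\Theta$ is nonzero at $v$. Each of its $N$ factors is a coordinate $v_{c_1\dots c_d}$ with $c_i\notin J_i$ for some $i$. Comparing weights gives $\sum_i\sum_{c\notin J_i}\nu^i_c\geqslant N$.
\end{proof}

\end{document}
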